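\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\del}{\partial}
\newcommand{\CechC}{\check{\mathrm C}}
\newcommand{\Perfdg}{\operatorname{Perf}_{\mathrm{dg}}}
\newcommand{\Hoch}{\operatorname{Hoch}}
\newcommand{\HochII}{\operatorname{Hoch}^{\mathrm{II}}}
\newcommand{\nHochII}{\overline{\operatorname{Hoch}}{}^{\mathrm{II}}}
\newcommand{\xra}[1]{\xrightarrow{#1}}
\newcommand{\xla}[1]{\xleftarrow{#1}}
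\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nonreg}{Nonreg}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hochschild homology of curved algebras via the bar complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walker's theorem that the Hochschild homology of the category of perfect curved modules over an essentially smooth curved algebra is the local cohomology of a twisted de Rham complex. The main point is that the direct sum and direct product Hochschild complexes become quasi-isomorphic once they are tensored with the endomorphism complex of any object. This comes from the standard contraction of the bar complex, and it replaces the classification of thick subcategories on which the original proof rests.
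\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a commutative $\Z$-graded ring whose odd components vanish, and let $w \in A^2$. The pair $\cA = (A,w)$ is called a {\em curved ring}. A {\em perfect curved module} over it is a finitely generated projective graded $A$-module $X$ with an $A$-linear operator $\del_X$ of degree one whose square is $w$. These are the objects of a dg category $\Perfdg(\cA)$. Our purpose is to give a short proof of the following theorem of Walker \cite[Theorem 1.1]{W}.

\begin{thm} \label{main}
Let $k$ be a regular, excellent, commutative $\Z$-graded ring whose odd components vanish. For every curved ring $\cA = (A,w)$ with $A$ essentially smooth over $k$, we have
$$
HH(\Perfdg(\cA)) \cong \RG_{\Nonreg(\cA)}(\Omega^\cdot_{A/k}, dw)
$$
in the derived category of dg $A$-modules.

If $k$ is a $\Q$-algebra, the isomorphism is given by a natural chain of quasi-isomorphisms of explicit dg modules that carries the Connes operator to the de Rham differential.
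\end{thm}

Here $HH$ is Hochschild homology relative to $k$, the derived tensor product of the diagonal bimodule with itself. The dg module $(\Omega^\cdot_{A/k}, dw)$ is $\bigoplus_q \Sigma^q\Omega^q_{A/k}$ with differential $dw \wedge -$, and local cohomology is taken along
$$
\Nonreg(\cA) = \{\fp \in \Spec(A) \mid w \in \fp^2A_\fp\}.
$$
Theorem \ref{natural} states the second assertion in detail, and Remark \ref{sign} explains our sign convention for the Connes operator.

\subsection{Comparison with the original proof}
The only earlier proof we know in this generality is that of \cite{W}. It uses Briggs' curved version of the Hopkins--Neeman theorem to show that the enveloping category of $\Perfdg(\cA)$ is Morita equivalent to a category of curved $A \otimes_k A$-modules with supports. It then needs a theorem on derived tensor products over subcategories defined by supports, a Koszul factorization of the diagonal and, for the second assertion, derived functors of the second kind.

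We use none of these, and we never need to know that one object generates another. The outside results we rely on are the classical Hochschild--Kostant--Rosenberg (HKR) theorem, the homological characterization of regular local rings, and textbook facts about flat modules, Hochschild complexes and sheaf cohomology.

\subsection{Relation to earlier work}
For matrix factorizations over a field, forms of Theorem \ref{main} are due to Dyckerhoff \cite{Dy}, Lin--Pomerleano \cite{LP}, Preygel \cite{Pr}, Polishchuk--Positselski \cite{PP}, Efimov--Positselski \cite{EP} and Efimov \cite{Ef}. See \cite{KS} for a recent extension of Preygel's method to derived stacks in characteristic zero.

The plan of passing through the Hochschild complex of the second kind, and of computing it with quasi-modules, comes from \cite{PP}. In characteristic zero that computation is found in \cite{Se, CT, Ef, BW}. Our characteristic-free map \eqref{eps} extends a formula given for polynomial rings, without curvature, by Shepler and Witherspoon \cite[(6.2)]{SW}. The statement of Theorem \ref{compare} and the shape of the diagram in Theorem \ref{natural} are from \cite[\S 7]{W}. The exchange of tensor factors in Lemma \ref{swap} was suggested by Briggs' use of $\Hom(Y,X) \otimes Y \cong \End(Y) \otimes X$ in the appendix to \cite{W}. The lemmas of Section \ref{background} are standard. What we believe to be new is Theorem \ref{key} and the deduction of Theorem \ref{main} from it.

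\section{Outline of the proof}

From now on, $k$ and $\cA$ are as in Theorem \ref{main}, and we abbreviate
$$
C = \Perfdg(\cA), \qquad Z = \Nonreg(\cA), \qquad \Omega = (\Omega^\cdot_{A/k}, dw), \qquad A^e = A \otimes_k A.
$$
The Hochschild complex $\Hoch(C)$ is a direct sum over the lengths of chains. It is contained in the corresponding direct product $\HochII(C)$, and we set
$$
N = \HochII(C)/\Hoch(C).
$$
The first assertion is proved in three steps.
\begin{enumerate}
\item For each $X \in C$, the complex $\End(X) \otimes_A N$ is acyclic. Indeed, it is the restriction to the diagonal of an acyclic complex of flat $A^e$-modules made from the bar complex (Section \ref{sec:bar}).
\item The primes at which some $\End(X)$ has a non-acyclic fiber are exactly those of $Z$. The K\"unneth formula over residue fields then gives $\Hoch(C) \simeq \RG_Z\HochII(C)$ (Section \ref{sec:supp}).
\item The classical HKR theorem gives $\HochII(C) \simeq \Omega$ (Section \ref{sec:hkr}).
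\end{enumerate}
Section \ref{sec:nat} treats naturality and the Connes operator.

\section{Background on flat complexes and Hochschild complexes} \label{background}

\subsection{Conventions}
Differentials have degree one, and products of graded modules are formed degree by degree. The words regular, flat and essentially smooth refer to the underlying ungraded objects. Thus $A$ is flat over $k$, the rings $A$ and $A^e$ are regular (in particular noetherian), and $\Omega^1_{A/k}$ is finitely generated and projective.

Since our rings are even, a dg module may be viewed as a $\Z/2$-graded complex over the ungraded ring. We do this whenever we localize at an arbitrary prime $\fp$ or take the {\em fiber} there, that is, the tensor product with the residue field $\kappa(\fp)$.

The ring $A$ is a finite product of graded domains. On a factor where $w = 0$, the set $Z$ is everything. On any other factor it is the non-regular locus of $A/w$, which is closed by excellence. This locus has the same preimage under the action and the projection $\mathbb G_m \times \Spec(A/w) \to \Spec(A/w)$, because both are smooth. So the radical ideal $I$ of $Z$ is homogeneous. Given homogeneous generators $g_1, \dots, g_l$ of $I$, we have
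$$
\RG_Z M = \CechC \otimes_A M, \qquad \text{where } \CechC = \textstyle\bigotimes_i (A \to A[1/g_i]).
$$
The fiber of $\CechC$ at $\fp$ is $\kappa(\fp)$ if $\fp \in Z$, and is contractible otherwise.

\subsection{Flat complexes}
The last implication below is the usual detection of acyclicity by residue fields; compare \cite[\S 2]{Ne}.

\begin{lem} \label{flat}
Let $R$ be a regular ring and $F$ a $\Z/2$-graded complex of flat $R$-modules. The following are equivalent:
\begin{enumerate}
\item $F$ is acyclic;
\item $M \otimes_R F$ is acyclic for every $R$-module $M$;
\item every fiber of $F$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
For (1)$\Rightarrow$(2), we may localize and pass to filtered colimits, and so assume that $R$ is local and $M$ is finitely generated. Then $M$ has a finite free resolution. Since $- \otimes_R F$ is exact, induction on its length gives the claim. Clearly (2) implies (3).

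Suppose that (3) holds and (1) fails. Choose an ideal $J$ maximal among those for which $F/JF$ is not acyclic. The module $R/J$ has a finite filtration with quotients $R/\fp$ for primes $\fp \supseteq J$, so $J$ must be prime. For $a \notin J$, the exact sequence
$$
0 \to F/JF \xra{a} F/JF \to F/(J,a)F \to 0
$$
shows that $a$ acts invertibly on $H(F/JF)$. Hence $H(F/JF) = H(\kappa(J) \otimes_R F) = 0$, a contradiction.
\end{proof}

\subsection{Direct products}

\begin{lem} \label{prod}
Let $R$ be a noetherian graded ring and $V_0, V_1, \dots$ graded $R$-modules. The formation of $\prod V_n$ and of $\prod V_n/\bigoplus V_n$ commutes with $M \otimes_R -$ for every finitely generated graded module $M$. If all the $V_n$ are flat, so are these two modules.
\end{lem}

\begin{proof}
Both constructions are exact, so a finite presentation of $M$ reduces the first claim to the case of a finite free module, where it is clear. If the $V_n$ are flat, it follows that tensoring with either module is exact on finitely generated graded modules, and hence on all graded modules. A graded module with this property is flat \cite[\S A.I.2]{NV}.
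\end{proof}

Fix $r \in \{-1, 0\}$. Consider complexes $V = \prod_{n \geq 0} V_n$ whose differential is a finite sum $\delta_r + \delta_{r+1} + \cdots$, where $\delta_i$ is a product of maps $V_n \to V_{n+i}$. We call $\delta_r$, which may be zero, the {\em leading term}.

\begin{lem} \label{lead}
Let $\phi: V \to V'$ be a chain map between such complexes that is a product of maps $V_n \to V'_n$. If $\phi$ is a quasi-isomorphism for the leading terms, then it is a quasi-isomorphism.
\end{lem}

\begin{proof}
The cone $W$ of $\phi$ has the same form, with $W_n = V'_n \oplus \Sigma V_{n+r}$, and its leading term is exact. Let $z$ be a cycle whose components vanish below $n$. Then $\delta_r z_n = 0$, so $z_n = \delta_r y$ with $y \in W_{n-r}$. Subtracting the boundary of $y$ from $z$ leaves a cycle whose components vanish below $n+1$. The elements $y$ obtained by repeating this lie in distinct factors, and together they form an element of $W$ with boundary $z$.
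\end{proof}

\subsection{Hochschild complexes}
A {\em quasi-module} is a finitely generated projective graded $A$-module $X$ with an arbitrary $A$-linear operator $\del_X$ of degree one. Its {\em curvature} is $h_X = \del_X^2 - w$. Quasi-modules form a category $Q$, in which $\Hom(X,Y)$ is the graded module of all $A$-linear maps, with the operator $\del f = \del_Y f - (-1)^{|f|} f \del_X$. We have $\del^2 f = h_Y f - f h_X$ and $\del h_X = 0$. We present projective modules by idempotent matrices, so that $Q$ is small and strictly functorial in $\cA$.

The objects of curvature zero form the full subcategory $C$. We write $\{A\}$ for the full subcategory on the single object $A$ with $\del_A = 0$, whose curvature is $-w$.

For a full subcategory $D \subseteq Q$, put
$$
\cH_n(D) = \bigoplus_{X_0, \dots, X_n \in D} \Hom(X_0,X_n) \otimes_k \Hom(X_1,X_0) \otimes_k \cdots \otimes_k \Hom(X_n,X_{n-1}).
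$$
This is a flat $A$-module through the first factor. The operator $\del$ acts on it by the Leibniz rule, and permutations of factors carry Koszul signs. For $j < n$, the $j$-th face of $f_0 \otimes \cdots \otimes f_n$ is obtained by composing $f_j$ with $f_{j+1}$. The $n$-th face moves $f_n$ to the front and composes it with $f_0$. Let $b$ be the alternating sum of the faces, and let
$$
c(f_0 \otimes \cdots \otimes f_n) = \sum_{j=0}^n (-1)^j f_0 \otimes \cdots \otimes f_j \otimes h_{X_j} \otimes f_{j+1} \otimes \cdots \otimes f_n.
$$
Then $b^2 = c^2 = 0$, both commute with $\del$, and $bc + cb = -\del^2$. So $b + (-1)^n\del + c$ makes
$$
\Hoch(D) = \bigoplus_{n \geq 0} \Sigma^n\cH_n(D) \qquad \text{and} \qquad \HochII(D) = \prod_{n \geq 0} \Sigma^n\cH_n(D)
$$
into dg $A$-modules; compare \cite[\S 2.4]{PP} and \cite[\S 3.1]{BW}. For $D = C$ we have $c = 0$.

The complex $\Hoch(C)$ is the tensor product of the diagonal bimodule with its bar resolution. It therefore represents $HH(C)$ as a dg $A$-module, provided that each hom complex $V$ of $C$ is h-flat over $k$. To check this, take a semi-free resolution $P \to V$ over $k$. Its cone $F$ is flat and acyclic. Any dg $k$-module $M$ is an extension of two with zero differential (its cycles, and the quotient by them), so $M \otimes_k F$ is acyclic by Lemma \ref{flat}. Thus $M \otimes_k V \simeq M \otimes_k P$, which is acyclic when $M$ is.

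\section{The bar complex and the two Hochschild complexes} \label{sec:bar}

This section is devoted to the main step of the proof. Recall that $N = \HochII(C)/\Hoch(C)$.

\begin{thm} \label{key}
For every $X \in C$, the dg $A$-module $\End(X) \otimes_A N$ is acyclic.
\end{thm}

For a full subcategory $D \subseteq Q$ and any $X \in Q$, the {\em bar complex} has terms
$$
\cB_n(D,X) = \bigoplus_{X_0, \dots, X_n \in D} \Hom(X_0,X) \otimes_k \Hom(X_1,X_0) \otimes_k \cdots \otimes_k \Hom(X,X_n),
$$
with $n+2$ factors in each summand. Its $n+1$ faces compose adjacent factors, and $b'$ denotes their alternating sum. Let $A^e$ act through the two outer factors. The faces and $\del$ are $A^e$-linear. The outer factors are projective over $A$ and the inner ones are flat over $k$, so $\cB_n(D,X)$ is flat over $A^e$.

\begin{lem} \label{swap}
There are isomorphisms of graded $A$-modules
$$
A \otimes_{A^e} \cB_n(D,X) \cong \End(X) \otimes_A \cH_n(D)
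$$
that commute with the faces, with $\del$, and with enlarging $D$.
\end{lem}

\begin{proof}
Move the last factor of $\cB_n(D,X)$ to the front. The effect of $A \otimes_{A^e} -$ is to tensor the two outer factors over $A$ rather than over $k$. Writing $(-)^*$ for the $A$-linear dual, we have
\begin{align*}
\Hom(X,X_n) \otimes_A \Hom(X_0,X) &\cong X_n \otimes_A X^* \otimes_A X \otimes_A X_0^* \\
&\cong \End(X) \otimes_A \Hom(X_0,X_n).
\end{align*}
This gives the isomorphism. It is natural for homogeneous $A$-linear maps in each of the four tensor factors, so it commutes with $\del$. It commutes with the $0$-th face by naturality in $X_0$, and with the $n$-th face by naturality in $X_n$. The other faces involve only the inner factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Consider the dg $A^e$-module
$$
F = \prod_n \Sigma^n\cB_n(C,X) \Big/ \bigoplus_n \Sigma^n\cB_n(C,X)
$$
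with differential $b' + (-1)^n\del$. Since $X$ belongs to $C$, the rule $s(x) = \id_X \otimes\, x$ defines maps $\cB_n(C,X) \to \cB_{n+1}(C,X)$. They commute with $\del$, and $b's + sb' = \id$ for $n \geq 1$. Hence $s$ is a $k$-linear contraction of $F$, and $F$ is acyclic.

By Lemma \ref{prod}, $F$ is flat over the regular ring $A^e$. So $A \otimes_{A^e} F$ is acyclic by Lemma \ref{flat}. Finally, $A$ is finitely generated over $A^e$ and $\End(X)$ is finitely generated over $A$, so Lemmas \ref{prod} and \ref{swap} give $A \otimes_{A^e} F \cong \End(X) \otimes_A N$.
\end{proof}

\section{Fibers of curved modules and local cohomology} \label{sec:supp}

We now deduce the comparison between the two kinds of Hochschild homology.

\begin{thm} \label{compare}
The canonical maps
$$
\Hoch(C) \longleftarrow \RG_Z\Hoch(C) \longrightarrow \RG_Z\HochII(C)
$$
are quasi-isomorphisms of dg $A$-modules.
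\end{thm}

All we need to know about the objects of $C$ is contained in the next lemma. Its second part uses Eisenbud's construction of matrix factorizations \cite{Ei}.

\begin{lem} \label{fibers}
Let $\fp \in \Spec(A)$ and $\kappa = \kappa(\fp)$.
\begin{enumerate}
\item If $\fp \notin Z$, then $\kappa \otimes_A \Hom(Y,X)$ is contractible for all $X, Y \in C$.
\item If $\fp \in Z$, then $\kappa \otimes_A \End(X)$ has nonzero homology for some $X \in C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to find an odd $\kappa$-linear operator $\sigma$ on $\kappa \otimes_A X$ with $\del_X\sigma + \sigma\del_X = \id$. If $w \notin \fp$, take $\sigma$ to be $w^{-1}\del_X$ on the even part and $0$ on the odd part.

Otherwise, the maximal ideal $\fm$ of $A_\fp$ has minimal generators $m_1, \dots, m_e$ with $m_1 = w$. In this case $\kappa \otimes_A X$ is a complex of vector spaces, and we need only show that it is acyclic. Let $x \in X_\fp$ represent a cycle, so that $\del_X x = \sum_i m_ix_i$. Applying $\del_X$ gives $m_1x = \sum_i m_i\,\del_X x_i$. Now compare coefficients of $m_1$ in
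$$
\fm X_\fp/\fm^2X_\fp = \fm/\fm^2 \otimes_\kappa (\kappa \otimes_A X).
$$
We find $x \equiv \del_X x_1$ modulo $\fm$, as required.

(2) We must find $X$ such that the complex $\kappa \otimes_A X$ is not acyclic. Passing to a factor of $A$, we may assume that $A$ is a domain. If $w = 0$, take $X = A$.

Otherwise put $R = A/w$, and let $\fq \subseteq \fp$ be a minimal prime of $I$. It is homogeneous. The ring $R_\fq$ is not regular, so its residue field has infinite projective dimension. Hence no $R$-syzygy of $A/\fq$ is free at $\fq$, and none is free at $\fp$.

On the other hand, $\pd_A(A/\fq)$ is finite, since it is finite at each prime and $\Spec(A)$ is quasi-compact. As $\pd_A R = 1$, a sufficiently high graded $R$-syzygy $M$ of $A/\fq$ has $\pd_A M \leq 1$. Choosing all generators in even degrees, we obtain a resolution
$$
0 \to P_1 \xra{\phi} P_0 \to M \to 0
$$
by finitely generated projective graded $A$-modules with no odd part. Since $wM = 0$, there is a map $\psi: P_0 \to P_1$ of degree two with $\phi\psi = w$. Injectivity of $\phi$ gives $\psi\phi = w$, so $\phi$ and $\psi$ make $X = P_0 \oplus \Sigma P_1$ an object of $C$. It also gives exactness of
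$$
P_0/wP_0 \xra{\psi} P_1/wP_1 \xra{\phi} P_0/wP_0 \to M \to 0.
$$
The odd homology of $\kappa \otimes_A X$ is therefore $\Tor_1^R(\kappa,M)$. This is nonzero because $M_\fp$ is not free over $R_\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
The three complexes in the statement are flat over $A$, and so is $N$, by Lemma \ref{prod}. By Lemma \ref{flat}, applied to the cones, it suffices to check the assertion on the fiber at each prime $\fp$. Write $\kappa = \kappa(\fp)$.

Suppose $\fp \notin Z$. The middle and right fibers are acyclic because $\kappa \otimes_A \CechC$ is contractible. Each $\kappa \otimes_A \cH_n(C)$ is contractible for $\del$, by Lemma \ref{fibers}(1) applied to its first factor. Up to shift, these are the quotients of the exhaustive increasing filtration of $\kappa \otimes_A \Hoch(C)$ by length. So the left fiber is acyclic too.

Suppose $\fp \in Z$. Then $\kappa \otimes_A \CechC = \kappa$. On fibers, the left map is thus an isomorphism, and the right map is injective with cokernel $\kappa \otimes_A N$. Take $X$ as in Lemma \ref{fibers}(2). By Theorem \ref{key} and Lemma \ref{flat}, the complex
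$$
\kappa \otimes_A (\End(X) \otimes_A N) = (\kappa \otimes_A \End(X)) \otimes_\kappa (\kappa \otimes_A N)
$$
is acyclic. The first factor on the right has nonzero homology, so the second is acyclic by the K\"unneth formula.
\end{proof}

\section{Proof of the first assertion of Theorem \ref{main}} \label{sec:hkr}

It remains to compute $\HochII(C)$.

\begin{thm} \label{hkr}
There are quasi-isomorphisms of dg $A$-modules
$$
\HochII(C) \longrightarrow \HochII(Q) \longleftarrow \HochII(\{A\}) \xra{\ \epsilon\ } \Omega,
$$
the first two induced by the inclusions. If $k$ is a $\Q$-algebra, one may take
\begin{equation} \label{eps0}
\epsilon(a_0 \otimes \cdots \otimes a_n) = \frac{(-1)^n}{n!}\, a_0\, da_1 \wedge \cdots \wedge da_n.
\end{equation}
\end{thm}

\begin{proof}
We use Lemma \ref{lead} with $r = -1$. The leading term is $b$ on the Hochschild complexes. It is zero on $\Omega$, which we index by the degree of forms.

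Let $D$ be $C$, $Q$ or $\{A\}$. There are an object $Y \in D$ and $A$-linear maps $i: A \to Y$ and $p: Y \to A$ of degree zero with $pi = \id$. For $D = C$, take $Y = A \oplus \Sigma A$, with $\del_Y$ given by $1$ and $w$. The rule $u \otimes x \mapsto p \otimes iu \otimes x$, where $u$ is the first factor, contracts the augmented complex
$$
\cdots \xra{b'} \cB_1(D,A) \xra{b'} \cB_0(D,A) \to \End(A) = A \to 0.
$$
So $\cB_\cdot(D,A)$ is a flat resolution of $A$ over $A^e$. By Lemma \ref{swap}, the homology of $(\cH_\cdot(D), b)$ is $\Tor^{A^e}(A,A)$, compatibly with the inclusions. This settles the first two maps.

Since $\Omega^1_{A/k}$ is finitely generated and projective, it has a homogeneous dual basis: elements $\omega_1, \dots, \omega_m$ and linear forms $\lambda_1, \dots, \lambda_m$ with $\omega = \sum_i \lambda_i(\omega)\omega_i$ for all $\omega$. Put $d_ia = \lambda_i(da)\,\omega_i$. The $d_i$ are $k$-linear derivations of degree zero, with $\sum_i d_i = d$ and $d_ia \wedge d_ia' = 0$. Define
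\begin{equation} \label{eps}
\epsilon(a_0 \otimes \cdots \otimes a_n) = (-1)^n \sum_{i_1 < \cdots < i_n} a_0\, d_{i_1}a_1 \wedge \cdots \wedge d_{i_n}a_n.
\end{equation}
This vanishes for $n > m$, so it is defined on the product. The Leibniz rule gives $\epsilon b = 0$. Next, multiply a term of \eqref{eps} on the left by $dw = \sum_i d_iw$. Only the indices $i \notin \{i_1, \dots, i_n\}$ contribute. If exactly $j$ of $i_1, \dots, i_n$ are smaller than $i$, then moving $d_iw$ to its ordered position costs the sign $(-1)^j$. Since $h_A = -w$, this says that $dw \wedge \epsilon = \epsilon c$. Thus $\epsilon$ is a chain map.

The HKR theorem \cite[Theorem 3.4.4]{Lo} states that, for $A$ essentially smooth over $k$, the rule
$$
a_0\, da_1 \wedge \cdots \wedge da_n \longmapsto \sum_{\sigma \in S_n} \sgn(\sigma)\, a_0 \otimes a_{\sigma(1)} \otimes \cdots \otimes a_{\sigma(n)}
$$
defines an isomorphism $\Omega^n_{A/k} \cong H_n(\cH_\cdot(\{A\}), b)$. The map $\epsilon$ sends the right side to
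$$
(-1)^n \sum_{i_1, \dots, i_n \text{ distinct}} a_0\, d_{i_1}a_1 \wedge \cdots \wedge d_{i_n}a_n = (-1)^n a_0\, da_1 \wedge \cdots \wedge da_n.
$$
So $\epsilon$ is a quasi-isomorphism for the leading terms, and hence a quasi-isomorphism.

The same argument applies to \eqref{eps0}. It kills the image of $b$, each of the $n+1$ terms of $c$ contributes $\frac{1}{n+1}\,dw \wedge \epsilon$, and its composite with antisymmetrization is $(-1)^n$.
\end{proof}

Theorems \ref{compare} and \ref{hkr} give isomorphisms
\begin{equation} \label{iso}
HH(C) \cong \Hoch(C) \cong \RG_Z\HochII(C) \cong \RG_Z\Omega
\end{equation}
in the derived category of dg $A$-modules. This proves the first assertion of Theorem \ref{main}. When $k$ is a $\Q$-algebra, we always form \eqref{iso} using \eqref{eps0}.

\section{Naturality and the Connes operator over the rationals} \label{sec:nat}

Assume now that $k$ is a $\Q$-algebra. A morphism $\cA \to \cA'$ is a map of graded $k$-algebras taking $w$ to $w'$, where $A'$ is also essentially smooth. A {\em mixed complex} is a dg $k$-module with a $k$-linear operator $B$ of degree $-1$ that squares to zero and anticommutes with the differential. The second assertion of Theorem \ref{main} is the following.

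\begin{thm} \label{natural}
The isomorphism \eqref{iso} is represented by a diagram of quasi-isomorphisms of dg $A$-modules
$$
\Hoch(C) \xla{\sim} \Gamma F_0 \xra{\sim} \Gamma F_1 \xla{\sim} \Gamma F_2 \xra{\sim} \Gamma F_3,
$$
constructed below, with these properties:
\begin{enumerate}
\item it is a diagram of mixed complexes, strictly natural in $\cA$;
\item the operator $B$ on $\Hoch(C)$ is the Connes operator;
\item $\Gamma F_3$ is the Godement model of $\RG_Z\Omega$, and its operator $B$ is induced by the de Rham differential.
\end{enumerate}
\end{thm}

\subsection{The Connes operator}
Let $\nHochII(D)$ be the normalized complex, obtained by dividing each $\cH_n(D)$ by the span of the chains in which one of $f_1, \dots, f_n$ is an identity. The projection from $\HochII(D)$ is a quasi-isomorphism for $b$, by the normalization theorem for simplicial modules \cite[\S 1.6]{Lo}. It is therefore a quasi-isomorphism, by Lemma \ref{lead}.

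On $\cH_n(D)$, let $t$ be $(-1)^n$ times the cyclic rotation, and let $s$ insert an identity in front. We take the Connes operator to be
$$
B = -(1-t)\,s\,(1 + t + \cdots + t^n),
$$
which becomes $-s(1 + t + \cdots + t^n)$ on normalized chains. The identities $B^2 = 0$ and $bB + Bb = 0$ are classical \cite[\S 2.1]{Lo}, and $B$ commutes with $\del$. On normalized chains we also have $cB + Bc = 0$: both composites run once through all rotations of all insertions of a curvature, with opposite signs. Hence $\Hoch(C)$ and $\nHochII(D)$ are mixed complexes.

The map \eqref{eps0} factors through normalized chains. It satisfies $\epsilon B = d\epsilon$, since each of the $n+1$ rotations contributes $\frac{(-1)^n}{(n+1)!}\, da_0 \wedge \cdots \wedge da_n$. We obtain natural $A$-linear maps of mixed complexes
\begin{equation} \label{zigzag}
F_0 = \Hoch(C) \longrightarrow F_1 = \nHochII(Q) \xla{\sim} F_2 = \nHochII(\{A\}) \xra{\sim} F_3 = \Omega.
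\end{equation}
By Theorems \ref{compare} and \ref{hkr}, the marked arrows are quasi-isomorphisms, and the first becomes one after applying $\RG_Z$.

\begin{rem} \label{sign}
The overall sign of $B$ depends on the direction in which a cyclic chain of morphisms is read. Ours is the negative of the one in \cite{Lo}. With the other choice, omit $(-1)^n$ from \eqref{eps0}. Then $B$ corresponds to the de Rham differential on the isomorphic dg module $(\Omega^\cdot_{A/k}, -dw)$, and the rest of the argument is unchanged.
\end{rem}

\subsection{A natural model for local cohomology}
We cannot simply tensor \eqref{zigzag} with $\CechC$, because $B$ is not $A$-linear and $\CechC$ depends on a choice of generators. Godement's canonical flasque resolution \cite{Go} avoids both problems.

Let $U$ be the space of homogeneous primes of $A$ outside $Z$. It has a basis of open sets $U_g = \{\fp \mid g \notin \fp\}$, for $g \in I$ homogeneous. If $F$ is one of the four functors in \eqref{zigzag}, then $U_g \mapsto F(\cA[1/g])$ is a presheaf on this basis. Sheafify it degree by degree, and let $G^mF$ be the sections over $U$ of the $m$-th term of the Godement resolution. Put
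$$
LF = \prod_{m \geq 0} \Sigma^{-m}G^mF, \qquad \Gamma F = \Sigma^{-1}\cone(F \to LF),
$$
where $LF$ has the total differential. These are dg $A$-modules and mixed complexes, and $\Gamma F \to F$ respects both structures. We need three facts.

\smallskip
(a) {\em The map $\Gamma F \to F$ is strictly natural in $\cA$.} Let $\cA \to \cA'$ be a morphism, and let $\fp'$ be a prime of $A'$ over $\fp$. If $w \in \fp^2A_\fp$, then $w' \in \fp'^2A'_{\fp'}$. So we get a continuous map $U' \to U$. Functoriality of $F$ gives a map of sheaves over it, and the Godement resolution is functorial for such data.

\smallskip
(b) {\em The constructions $L$ and $\Gamma$ preserve natural quasi-isomorphisms, and $LF_0$ is acyclic.} Each $G^m$ is an exact functor of the presheaf. By Lemma \ref{lead} with $r = 0$, a map of presheaves that is a quasi-isomorphism on every $U_g$ thus induces a quasi-isomorphism on $L$. This applies in particular to $F_0 \to 0$. Indeed, $\Nonreg(\cA[1/g])$ is empty for $g \in I$, so $F_0(\cA[1/g])$ is acyclic by Theorem \ref{compare}.

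\smallskip
(c) {\em The map $\Gamma\Omega \to \Omega$ is a model of $\RG_Z\Omega \to \Omega$.} This is the usual comparison of \v{C}ech and sheaf cohomology. The \v{C}ech complexes of $\Omega^q_{A/k}$ for finite basic covers of a set $U_g$ are exact in positive degrees. By Cartan's criterion, its graded components therefore give sheaves with no higher cohomology on any $U_g$. Now $L\Omega$ and the \v{C}ech complex of $\Omega$ for the cover $U_{g_1}, \dots, U_{g_l}$ both map to the \v{C}ech complex of the Godement resolution, compatibly with the maps from $\Omega$. Both maps are quasi-isomorphisms for each $\Omega^q_{A/k}$: the first because Godement sheaves are flasque, the second by the vanishing just noted. The filtration by $q$ is finite, so they are quasi-isomorphisms for $\Omega$.

\begin{proof}[Proof of Theorem \ref{natural}]
Apply $\Gamma$ to \eqref{zigzag} and attach the map $\Gamma F_0 \to F_0$. Properties (1)--(3) hold by construction, (a) and (c). By (b), every arrow other than $\Gamma F_0 \to \Gamma F_1$ is a quasi-isomorphism. For that arrow, consider the maps of dg $A$-modules
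$$
\Gamma F \longleftarrow \RG_Z(\Gamma F) \longrightarrow \RG_Z F,
$$
which are natural in $F$. They are quasi-isomorphisms for $F_0$, by (b) and Theorem \ref{compare}. They are quasi-isomorphisms for $F_3$ by (c), and hence for $F_2$ and $F_1$ by (b). So, in the derived category, applying $\Gamma$ to \eqref{zigzag} has the same result as applying $\RG_Z$. It follows that $\Gamma F_0 \to \Gamma F_1$ is a quasi-isomorphism and that the diagram represents \eqref{iso}.
\end{proof}

\end{document}
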